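# The Capacity Region of Deterministic Half-Duplex Relay Cascades with Many Sources

Claude

*Autonomous unpublished manuscript*

**Abstract**—Half-duplex relays on a line are joined by error-free $(q+1)$-ary pipes, and every node has its own message for the sink. Earlier capacity results cover one source, or two sources when the second is the first or the last relay. We determine the capacity region for every length, every set of sources and every $q\ge2$. For $q\ge3$ it is the cut-set region. For $q=2$ it has a single-letter description with one auxiliary variable at the last relay, and it is strictly smaller than the cut-set region once there are two relays. For $q=1$ the same description is exact with at most two relays and false with three or more. For these longer cascades we determine the region outside an explicit slab.

**Index Terms**—Half-duplex constraint, line networks, timing, capacity region, cut-set bound.

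## I. Introduction

In a half-duplex relay cascade, nodes $0,\dots,m$ form a line, and a relay hears its predecessor only while it is silent itself. In each slot a node sends one of $q$ symbols or stays silent, so its on-off *pattern* also carries information. Lutz, Hausl and Kötter [1] found the capacity when node $0$ is the only source. In their code every node can predict the pattern of its successor. Here we let every node have a message for node $m$.

The difficulty is that a relay's message is unknown upstream. If it influences the relay's pattern, the preceding node no longer knows when it is heard. The same happens indirectly if it influences a later pattern, because each pattern has to avoid the next one.

The case $q=3$ shows why this difficulty can be overcome. A slot holds two bits, so a link carrying at most one bit per slot needs at most half of the slots. Up to that load, the nodes can simply alternate. Beyond it they need predictable patterns. But a pattern is binary and holds at most one bit per slot. Hence the first node whose load exceeds one bit has enough data to fix all patterns downstream, and later sources can use the symbol values.

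Two points need more work. One is the node at which the load crosses the threshold. The other is $q=2$, where the threshold is $0.951$ bits and does not quite pay for a pattern.

Section II reviews earlier work. Section III defines the capacity region $\mathcal C$, the cut-set region $\mathcal T$ and a region $\mathcal D\subseteq\mathcal T$ with one auxiliary variable. Section IV constructs the code. Section V proves that

$$\mathcal C=\mathcal D\iff q\ge2\ \text{ or }\ m\le3,\qquad\qquad \mathcal C=\mathcal T\iff q\ge3\ \text{ or }\ m=2 .$$

Section VI gives examples and Section VII treats unequal alphabets. For $q=1$ and $m\ge4$ we obtain only part of $\mathcal C$.

## II. Related Literature

Kramer [3] observed that a half-duplex relay can signal through its operating mode. The degraded half-duplex relay channel is treated in [4], and constrained codes for single-source lines and trees in [5]. Besides the single-source capacity, [1] states an inner bound for several sources. It limits each relay's own rate to what its symbol values can carry, and it meets the cut-set bound on part of the boundary. We do not use that inner bound.

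The closest work is by Lutz, Kramer and Hausl [2], who consider two sources. If the second source is the first relay, they achieve the cut-set region by letting node $0$ treat its link as an erasure channel. If it is the last relay, they give a region with an auxiliary variable. They leave open the case of a second source at any other relay.

We take from [2] the erasure coding, the superposition at the last relay and the auxiliary variable of the converse. One bound in [2, Thm. 2], as printed in the arXiv version, must in addition be conditioned on that variable (see Section VI-C).

Our code builds on block Markov decode-and-forward [6], [7]. It also selects a codeword by joint typicality, as in [8]. A related choice of a cooperation codeword one block ahead appears in [9].

## III. Network Model and Rate Regions

### A. Network Model

Let $m\ge2$, and write $r=m-1$ and $s=m-2$. Node $v$ sends $X_v\in\mathcal X=\mathcal Q\cup\{\mathrm N\}$, where $|\mathcal Q|=q$ and $\mathrm N$ means silence. The sink has $X_m=\mathrm N$. For $v\ge1$,

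$$Y_v=X_{v-1}\ \text{ if }X_v=\mathrm N,\qquad Y_v=X_v\ \text{ otherwise.}$$

The messages $W_0,\dots,W_r$ are independent and uniform, with rates $\mathbf R=(R_0,\dots,R_r)$. In slot $t$ the symbol $X_{v,t}$ is a function of $W_v$ and, for $v\ge1$, of $Y_v^{t-1}$. The sink decodes all messages.

The capacity region $\mathcal C$ is the closure of the rate vectors achievable with vanishing average error probability. It is convex by time-sharing. Link $v$ joins node $v$ to node $v+1$, and its *load* is $L_v=R_0+\dots+R_v$. We set $L_{-1}=0$.

Logarithms are to base 2, and $h$ is the binary entropy function. Put

$$G(t)=h(t)+t\log q,\qquad \gamma=\frac q{q+1},\qquad \ell=\log(q+1).$$

Thus $G(t)$ is the largest entropy of a symbol that differs from $\mathrm N$ with probability $t$. The function $G$ is strictly concave, increases on $[0,\gamma]$, and has maximum $G(\gamma)=\ell$. Since $G(0)=0$,

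$$G(ct)\ge c\,G(t)\qquad(0\le c\le1).\tag{1}$$

The threshold mentioned in the introduction is

$$R^*=a^*\ell,\qquad a^*=\frac1{1+\gamma}.$$

It equals $2/3$ for $q=1$ and $0.9509\ldots$ for $q=2$, and it exceeds $1$ for $q\ge3$. Note that $1-\gamma a^*=a^*$. Hence, for $0\le a\le a^*$ and $e=a/a^*$,

$$1-\gamma(1-e+ea)\ \ge\ e(1-\gamma a)\ \ge\ a.\tag{2}$$

### B. Two Regions

The *cut-set region* $\mathcal T$ consists of all $\mathbf R\ge0$ for which there are $p_0,\dots,p_r\in[0,1]$ and $\theta_0,\dots,\theta_r\in[0,\gamma]$ such that, with $p_m=1$,

$$L_v\le p_{v+1}G(\theta_v),\qquad p_v+\theta_vp_{v+1}\le1\tag{3}$$

for $0\le v\le r$. Here $p_v$ is the probability that node $v$ listens, and $\theta_v$ is the probability that it transmits given that node $v+1$ listens. This is the region $L_v\le H(Y_{v+1}|X_{v+1})$ of [1] in explicit form. Theorem 1 of [1] states that $(R_0,0,\dots,0)$ lies in $\mathcal C$ if and only if it lies in $\mathcal T$.

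The region $\mathcal D$ is defined by requiring (3) only for $v<s$. For the last two links it requires a finitely valued random pair $(\pi,\tau)\in[0,1]\times[0,\gamma]$ with

$$\mathbb E\pi=p_r,\qquad p_s+\mathbb E\tau\le1,\tag{4}$$

$$L_s\le\mathbb E[\pi G(\tau)],\qquad L_r\le G(1-p_r),\qquad R_r\le\mathbb E\,G(1-\pi).\tag{5}$$

Given the common knowledge of nodes $s$ and $r$, node $r$ listens with probability $\pi$ and node $s$ independently transmits with probability $\tau$. Only four expectations occur, so by the Fenchel–Eggleston–Carathéodory theorem [10] four values of $(\pi,\tau)$ suffice.

Take $\theta_s=\mathbb E[\pi\tau]/p_r$, or $\theta_s=0$ if $p_r=0$. Jensen's inequality gives

$$\mathbb E[\pi G(\tau)]\le p_rG(\theta_s),\qquad \theta_sp_r\le\mathbb E\tau.\tag{6}$$

With $\theta_r=\min\{1-p_r,\gamma\}$, this shows that $\mathcal D\subseteq\mathcal T$.

We call the parameters *normalized* if the second inequalities in (3) and (4), where imposed, are equalities. This can always be arranged. Moving upstream, raise each $p_v$ until equality holds, and lower $\theta_{v-1}$ so that $\theta_{v-1}p_v$ is unchanged. By (1), no rate bound decreases.

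Let $B_v$ denote the upper bound on $L_v$ in the definition of $\mathcal D$. For normalized parameters, (1) and Jensen's inequality give

$$L_v\le B_v\le G(1-p_v).\tag{7}$$

## IV. A Layered Timing Code

### A. General Idea

A *layering* consists of a time-sharing variable $T$ and layers $Z_{j,v}$ for $0\le j\le v\le r$, all finitely valued. Layer $(j,v)$ will be indexed by messages of nodes $0,\dots,j$ and will be known to nodes $j,\dots,v$. Accordingly, $X_v$ must be a function of

$$K_v=\big(T,\ (Z_{j,w})_{j\le v\le w}\big),$$

and we put $K_m=T$. Write $Z_{<i,v}=(Z_{0,v},\dots,Z_{i-1,v})$ and $A=Z_{<s,s}$.

The layers are independent given $T$, except that $Z_{s,r}$ may depend on $A$:

$$P(z|t)=P(z_{s,r}|A,t)\prod_{(j,v)\ne(s,r)}P(z_{j,v}|t).$$

This exception lets node $s$ coordinate with the last relay without revealing its own pattern in advance. For $i\le s$ put $\beta_i=I(Z_{<i,s};Z_{s,r}|T)$.

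**Lemma 1.** *A vector $\mathbf R\ge0$ lies in $\mathcal C$ if some layering satisfies, for all $0\le i\le v\le r$,*

$$L_v-L_{i-1}+\beta_i\,\mathbf 1\{i\le s\le v\}\ \le\ H(Y_{v+1}\mid K_{v+1},Z_{<i,v}).\tag{8}$$

The proof is in the Appendix.

### B. Choice of the Layers

Fix $\mathbf R\in\mathcal D$ with normalized parameters, and fix $\lambda\in[0,1]$. Put $\kappa=h(\mathbb E\tau)-\mathbb Eh(\tau)$ and

$$\begin{aligned}
\eta_v&=p_{v+1}h(\theta_v)\qquad(v<s),\\
\eta_s&=\mathbb E[\pi h(\tau)]+\lambda\kappa,\\
\eta_r&=(1-\lambda)\big(h(p_r)-\mathbb Eh(\pi)\big)+\lambda\kappa .
\end{aligned}$$

The number $\eta_v$ is the rate that an upstream node must supply to control the timing on link $v$.

**Lemma 2.** *Let $0\le k\le s$ and $a=L_{k-1}/\ell\le a^*$. Suppose that $e\in[0,1]$ and $\rho>0$ satisfy*

- *(a) $\gamma(1-e+ea)\le1-a$;*
- *(b) $e\rho\le L_{k-1}$, and $\rho\le L_k$ if $k<s$;*
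- *(c) $\eta_v\le\rho$ for $k\le v\le r$.*

*Then $\mathbf R\in\mathcal C$.*

*Proof.* By (3), $p_k\ge a$. If $L_{k-1}=0$, then $e=0$ and the nodes before $k$ stay silent. Otherwise $\mathbf R$ is a convex combination of the vectors obtained by moving the whole rate $L_{k-1}$ to a single node $j<k$. It suffices to achieve each of these. So assume that $j$ is the only source before $k$, and let the nodes before $j$ stay silent.

*Slot types.* The variable $T$ specifies an *owner* $o$, which is $j$ with probability $e$ and $k$ otherwise. A slot with $o<s$ is *announced* with probability $\lambda$. All other slots are *direct*. The variable $T$ also contains independent bits $M_j,\dots,M_{k-1}$, specified below.

*Nodes $k,\dots,r$.* Let $U=(\pi,\tau)$. Independently of $T$, draw the following mutually independent variables:

- the pair $U$;
- symbols $V_v$, uniform on $\mathcal Q$;
- bits $\Xi_v$ with mean $\theta_v$, for $k\le v<s$;
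- tables of independent bits $\Xi_s(u)$ and $\Xi_r(u)$, with means $\tau$ and $1-\pi$ at $u=(\pi,\tau)$.

Define

$$S_r=\Xi_r(U),\qquad S_s=\Xi_s(U),\qquad S_v=\Xi_v(1-S_{v+1})\quad(k\le v<s).$$

Node $v$ sends $V_v$ if $S_v=1$ and is silent otherwise. By normalization it listens with probability $p_v$.

Place $V_v$ in layer $(v,v)$ and $\Xi_r$ in layer $(r,r)$. For $k\le v<s$, place $\Xi_v$ in layer $(o,v)$. The remaining variables are placed as follows.

| Slot | Layer $(o,s)$ receives | $U$ is placed in |
|---|---|---|
| direct | $\Xi_s$ | layer $(o,r)$ |
| announced | $S_s$ | layer $(s,r)$ |

Each $X_v$ is then a function of $K_v$. The only dependence between layers is that between $S_s$ and $U$ in announced slots, and $I(S_s;U)=\kappa$.

For $i\le s$ let $\omega_i=\Pr(o<i)$. Then $\beta_i=\omega_i\lambda\kappa$. Let $v\ge k$ and $i\le\min\{v,s\}$. The variables $Z_{<i,v}$ carry information about $X_v$ only in slots with $o<i$. There they reveal $S_v$, given $K_{v+1}$, if $v\le s$. If $v=r$, they reveal $U$ in direct slots and nothing in announced slots. The right side of (8) is therefore

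$$\begin{cases}
B_v-\omega_i\,p_{v+1}h(\theta_v),&v<s,\\
B_s-\omega_i\,\mathbb E[\pi h(\tau)],&v=s,\\
B_r-\omega_i(1-\lambda)\big(h(p_r)-\mathbb Eh(\pi)\big),&v=r.
\end{cases}$$

In all three cases (8) reads

$$L_v-L_{i-1}\le B_v-\omega_i\eta_v.\tag{9}$$

Now $\omega_i$ equals $0$ for $i\le j$, equals $e$ for $j<i\le k$, and equals $1$ for $i>k$. So (b) gives $\omega_i\rho\le L_{i-1}$. Together with (c) and $L_v\le B_v$, this proves (9).

For $i=v=r$, inequality (8) reads $R_r\le H(X_r|U)=\mathbb E\,G(1-\pi)$, which is part of (5).

*Nodes $j,\dots,k-1$.* We proceed upstream from node $k-1$. Let $p'_{v+1}$ be the listening probability of node $v+1$ in the construction, so $p_k'=p_k$. Assume inductively that $p'_{v+1}\ge a$, and give $M_v$ the mean $a/p'_{v+1}$.

Place a symbol $\tilde X_v$, uniform on $\mathcal X$, in layer $(j,v)$. Node $v$ sends $\mathrm N$ if $M_v=0$. It also sends $\mathrm N$ if node $v+1$ transmits and either $v<k-1$ or $o=j$. Otherwise it sends $\tilde X_v$. This rule uses only $T$ and the layers $(j,w)$ with $w\ge v$, so it is a function of $K_v$.

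By (a), node $k-1$ transmits with probability

$$\gamma\,\frac a{p_k}\,(ep_k+1-e)\le\gamma(ea+1-e)\le1-a.$$

Each earlier node transmits with probability $\gamma a\le1-a$, since $a\le a^*$. Thus $p'_v\ge a$, and the induction continues.

For $j\le v<k$ we obtain

$$H(Y_{v+1}|K_{v+1})=\Pr(M_v=1,\,X_{v+1}=\mathrm N)\,\ell=a\ell=L_v.$$

This is (8) for $i\le j$. In all remaining instances of (8) with $v<k$, the left side is zero. Lemma 1 completes the proof. ∎

## V. Capacity Results

We begin with an outer bound that has an auxiliary pair at every relay.

**Lemma 3.** *If $\mathbf R\in\mathcal C$, then there are $p_0,\dots,p_r\in[0,1]$ with $L_r\le G(1-p_r)$ and the following property. For each $1\le v\le r$, some finitely valued pair $(\pi_v,\tau_v)\in[0,1]\times[0,\gamma]$ satisfies*

$$\mathbb E\pi_v=p_v,\quad p_{v-1}+\mathbb E\tau_v\le1,\quad L_{v-1}\le\mathbb E[\pi_vG(\tau_v)],\quad R_v\le\mathbb E\,G(1-\pi_v).\tag{10}$$

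*In particular, $\mathcal C\subseteq\mathcal D$.*

*Proof.* Take codes of length $n$ with vanishing error probability, and let $p_v=n^{-1}\sum_t\Pr(X_{v,t}=\mathrm N)$. Fano's inequality and concavity give

$$nL_r-o(n)\le H(X_r^n)\le nG(1-p_r).$$

Fix $v$ and put $U_t=(X_v^{t-1},Y_v^{t-1})$. The sequence $X_{v-1}^n$ is a function of $W_{<v}=(W_0,\dots,W_{v-1})$. An event $\{U_t=u\}$ of positive probability is the intersection of two conditions:

- The encoder of node $v$, fed the outputs listed in $u$, produces the inputs listed in $u$. This involves only $W_v$.
- In the listening slots of $u$, node $v-1$ sends the listed outputs. This involves only $W_{<v}$.

Hence $W_v$ and $W_{<v}$ are independent given $U_t$, and so are $X_{v,t}$ and $X_{v-1,t}$. With $t$ uniform on $\{1,\dots,n\}$, define

$$\pi_v=\Pr(X_{v,t}=\mathrm N\mid U_t),\qquad \tau_v=\min\{\gamma,\ \Pr(X_{v-1,t}\ne\mathrm N\mid U_t)\}.$$

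The first two relations in (10) are immediate.

The sink's observation is a function of $(Y_v^n,W_v,\dots,W_r)$. Also, $(X_{v,t},U_t)$ is a function of $(W_v,Y_v^{t-1})$. By Fano's inequality and the conditional independence,

$$nL_{v-1}-o(n)\le H(Y_v^n|W_v)\le\sum_tH(Y_{v,t}|X_{v,t},U_t)\le n\,\mathbb E[\pi_vG(\tau_v)].$$

The sink's observation is also a function of $(X_v^n,W_{v+1},\dots,W_r)$, and $U_t$ is a function of $(W_{<v},X_v^{t-1})$. Therefore

$$nR_v-o(n)\le H(X_v^n|W_{<v})\le\sum_tH(X_{v,t}|U_t)\le n\,\mathbb E\,G(1-\pi_v).$$

Reduce each pair to four values and pass to a convergent subsequence. This gives (10).

Finally, the argument of (6) turns (10) at relay $v$ into (3) for link $v-1$. Doing this for all $v<r$ shows that $\mathbf R\in\mathcal D$. ∎

**Theorem 1.** *For every $q\ge2$ and $m\ge2$, the capacity region is $\mathcal C=\mathcal D$.*

*Proof.* By Lemma 3, it remains to achieve each $\mathbf R\in\mathcal D$. Take normalized parameters. Let $k$ be the smallest $v\le s$ with $L_v\ge R^*$, and let $k=s$ if there is none. Then $a=L_{k-1}/\ell<a^*$.

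We apply Lemma 2 with $\rho=R^*$ and $e=a/a^*$. Condition (a) is (2), and (b) holds by the choice of $k$. It remains to check (c).

For $q\ge3$, take $\lambda=0$. Then $\eta_v\le1<R^*$ for every $v$.

Now let $q=2$. A single source achieves $R^*$ from any position: apply [1, Thm. 1] to the shortened cascade with all listening probabilities equal to $a^*$. Time-sharing therefore covers all vectors with $L_r\le R^*$, and we may assume that $L_r>R^*$.

Then $L_{v+1}\ge R^*$ for $k\le v\le s$. Since $G(1/5)<0.93<R^*$, inequality (7) gives $p_{v+1}<4/5$ for these $v$.

Next, $h(t)\ge t$ on $[0,2/3]$, so

$$\kappa\le h(\mathbb E\tau)-\mathbb E\tau\le\max_x\,\big(h(x)-x\big)=\log\tfrac32<0.6.$$

Take $\lambda=1/5$. Then

$$\eta_v\le p_{v+1}<0.8\quad(k\le v<s),\qquad \eta_s\le p_r+\frac\kappa5<0.92,\qquad \eta_r\le\frac45+\frac\kappa5<0.92.$$

All these numbers are below $R^*$, so (c) holds. ∎

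The next lemma describes when a pattern is forced to be predictable. It supplies both counterexamples below.

**Lemma 4.** *In Lemma 3, suppose that $2\le v\le r$, $L_{v-2}\ge R^*$ and $p_v\le a^*$. Then $R_v\le(1-a^*)\log q$.*

*Proof.* By (10) at relay $v-1$, we have $p_{v-1}\ge L_{v-2}/\ell\ge a^*$. Hence $\mathbb E\tau_v\le1-a^*=\gamma a^*$. Moreover,

$$R^*\le L_{v-1}\le\mathbb E[\pi_vG(\tau_v)]\le p_v\ell\le R^*.$$

So $p_v=a^*$, and $\tau_v=\gamma$ whenever $\pi_v>0$. It follows that $\Pr(\pi_v>0)\le a^*=\mathbb E\pi_v$, which forces $\pi_v\in\{0,1\}$. The last bound in (10) gives the claim. ∎

**Theorem 2.** *Let $q=1$.*

1. *A vector $\mathbf R\in\mathcal D$ is achievable if $L_{m-3}\le(\sqrt5-1)/2$, or if only nodes $0$, $1$ and $m-1$ are sources. In particular, $\mathcal C=\mathcal D$ for $m\le3$.*
2. *For every $m\ge4$, $\mathcal C\ne\mathcal D$.*

*Proof.* 1) In the first case, apply Lemma 2 with $k=s$, $\rho=1$, $\lambda=0$ and $e=a=L_{m-3}$. Conditions (b) and (c) are clear, and (a) becomes $a^2+a\le1$. This case includes $m=2$.

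In the second case, let $m\ge3$ and use the layering of Lemma 2 with $k=1$ and $e=\lambda=0$. The hypotheses (a) and $a\le a^*$ are not needed, because node $0$ never has to listen. For $i\le1$ we have $\omega_i=0$, so (9) holds. For $i\ge2$ and $v\le s$, the left side of (9) is zero. For $i\ge2$ and $v=r$, it reads $R_r\le\mathbb E\,G(1-\pi)$.

2) Here $G=h$ and $a^*=R^*=2/3$. On $[2/3,1]$, the function $p\,h(1/(3p))$ increases strictly from $2/3$, while $h(p)$ decreases from $h(2/3)>2/3$ to $0$. They meet at a unique $p^\circ>2/3$, and $h(p^\circ)>2/3$.

Let $R_0=2/3$ and $R_s=h(p^\circ)-2/3>0$, with all other rates zero. This vector lies in $\mathcal D$. Indeed, take $p_v=2/3$ for $v\le s$ and $\theta_v=1/2$ for $v<s$, let $\pi$ be a bit with mean $p^\circ$, and put $\tau=\pi/(3p^\circ)$.

Suppose that it is achievable, and apply Lemma 3. From $h(p^\circ)\le h(1-p_r)$ we get $p_r\le p^\circ$. Put $x=\mathbb E[\pi_r\tau_r]\le1-p_s$. By (6) and (1),

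$$p^\circ h\Big(\frac1{3p^\circ}\Big)=L_s\le p_r\,h\Big(\frac x{p_r}\Big)\le p^\circ h\Big(\frac x{p^\circ}\Big).$$

Since $1/(3p^\circ)<1/2$, this forces $x\ge1/3$, and so $p_s\le2/3$. Lemma 4 with $v=s\ge2$ gives $R_s=0$, a contradiction. ∎

**Theorem 3.** *The capacity region equals the cut-set region if and only if $q\ge3$ or $m=2$. For $q=2$, every $\mathbf R\in\mathcal T$ becomes achievable after $R_{m-1}$ is replaced by $\max\{0,R_{m-1}-(1-R^*)\}$.*

*Proof.* Let $\mathbf R\in\mathcal T$ with normalized parameters, so that $L_r\le G(1-p_r)$ and $p_r>0$. If $m=2$, the choice $\pi=p_1$, $\tau=\gamma$, $p_0=0$ shows that $\mathbf R\in\mathcal D$. Then $\mathbf R\in\mathcal C$ by Theorems 1 and 2.

For general $m$ and $q\ge2$, put $e=\min\{1,L_s/R^*\}$. With probability $e$ let $\pi$ be a bit with mean $p_r$, and otherwise let $\pi=p_r$. Since $L_s\ge eR^*$,

$$\mathbb E\,G(1-\pi)=G(1-p_r)-e\,h(p_r)\ge L_r-e\ge R_r-e(1-R^*).\tag{11}$$

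We now choose $\tau$ so that the other constraints of $\mathcal D$ hold.

- If $L_s\ge R^*$, take $\tau=\theta_s\pi$ and keep the other parameters.
- If $L_s=a\ell<R^*$, then $a\le p_r$. Take $\tau=\gamma M\mathbf 1\{\pi>0\}$, where $M$ is an independent bit with mean $a/p_r$. Then $\mathbb E[\pi G(\tau)]=a\ell$, and (2) gives $\mathbb E\tau\le\gamma(ea+1-e)\le1-a$. Take $p_v=a$ for $v\le s$ and $\theta_v=\gamma$ for $v<s$.

For $q\ge3$ we have $R^*>1$, so (11) gives $\mathbf R\in\mathcal D$. For $q=2$ it gives the same conclusion after the stated reduction. Theorem 1 applies in both cases.

Finally, let $q\le2$ and $m\ge3$. Consider

$$R_0=R^*,\qquad R_r=G(1-a^*)-R^*,\qquad\text{all other rates zero.}\tag{12}$$

This vector lies in $\mathcal T$: take all $p_v=a^*$ for $v\le r$, take $\theta_v=\gamma$ for $v<r$, and take $\theta_r=1-a^*$.

If it were achievable, Lemma 3 would give $G(1-a^*)\le G(1-p_r)$, and hence $p_r\le a^*$. Lemma 4 would then give $R_r\le(1-a^*)\log q$, that is, $h(a^*)\le R^*$. This is false, since $h(2/3)>2/3$ for $q=1$ and $h(3/5)>0.97>R^*$ for $q=2$. ∎

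*Remarks.*

1. For $q=2$, the cut-set bound is tight whenever the last relay has no message, and in general the loss is below $0.05$ bits. In particular, the two-source problem left open in [2] has the cut-set region as its answer when all nodes use $q\ge2$ symbols.
2. For $q=1$, every vector in $\mathcal T$ has $L_{m-3}\le0.7324$ to four decimals, the two-relay capacity computed in [1]. The undecided rate vectors therefore lie in the slab $0.618<L_{m-3}<0.733$.

## VI. Numerical Examples

### A. Many Sources

Let $q\ge3$ and $L_s\le R^*$. Taking $p_v=L_s/\ell$ in (3) shows that $\mathbf R$ is achievable if and only if

$$L_r\le G\big(\min\{\gamma,\ 1-L_s/\ell\}\big).$$

This condition depends neither on $m$ nor on how $L_s$ is divided among the sources. For $q=3$ and $L_s=0.8$, the last relay can send $1.1219$ bits per use. The corresponding threshold in [1] is $0.6\log3=0.9510$.

### B. An Interior Source

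Let $q=2$ and $m=4$, with sources $0$ and $2$. The largest sum rate is $1.1389$, attained at $p_3=0.7185$. By Theorem 3 the cut-set corner $(R_0,R_2)=(0.8257,0.3132)$ is achievable.

At this corner the symbol values of node $3$ carry only $0.2815$ bits, so $W_2$ must enter its pattern. In our code, node $1$ knows the pattern of node $2$ in about $87\%$ of the slots and uses erasure coding in the rest.

### C. A Source at the Last Relay

For $q=2$ and $m\ge3$, the unachievable vector (12) has $(R_0,R_r)=(0.9510,0.4200)$.

The region printed in [2, Thm. 2] bounds the rate into the last relay by $H(Y_r|X_r)$, whereas (5) corresponds to $H(Y_r|X_r,U)$. With $U=X_s$ and the input law used for (12), the printed region has $H(X_r|U)=0.9510$ and so contains (12). The conditioning on $U$ is therefore necessary.

## VII. Extension to Unequal Alphabets

Suppose that node $v$ has $q_v\ge3$ transmission symbols, with corresponding $G_v$, $\gamma_v$ and $\ell_v\ge2$. Then the capacity region is again the cut-set region, given by (3) with $G_v$ and $\gamma_v$ on link $v$.

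Lemmas 1 and 3 carry over unchanged. In the proofs of Lemma 2 and Theorems 1 and 3, use the threshold $1$ in place of $R^*$ and take $\lambda=0$. For an upstream load $L\le1$, put $e=L$ and use $a_v=L/\ell_v\le e/2$ in place of $a$ on link $v$. Inequality (2) and the inequality $1-\gamma a\ge a$ are replaced by

$$1-\gamma_v(1-e+ea_v)\ge e(1-a_v)\ge\frac e2\ge a_{v-1},\qquad 1-\gamma_va_v\ge\frac12\ge a_{v-1}.$$

These are the only steps that compare the alphabets of different nodes, and $\eta_v\le1$ still holds.

## VIII. Conclusion

For $q\ge2$, the capacity region of the cascade is now known for any set of sources. The reason is that patterns need to be predictable only at loads that essentially pay for them. For $q=1$ there are no symbol values, so every message must change some pattern. With three or more relays, the capacity region in the slab of Remark 2 remains open.

## Appendix: Proof of Lemma 1

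We use robust typicality and the conditional typicality, joint typicality and covering lemmas [10, Chs. 2–3].

*Strict inequalities.* Give $T$ an extra value of small probability $\epsilon_0$. For this value, let each $X_v=Z_{v,v}$ be uniform on $\mathcal X$ and let the other layers be constant. This value contributes a positive amount to every right side of (8) and nothing to $\beta_i$. So $(1-\epsilon_0)\mathbf R$ satisfies (8) strictly. As $\mathcal C$ is closed, we may assume strict inequalities.

*Codebooks.* Fix $\epsilon>\epsilon'>\epsilon''>0$, and let $\delta$ denote positive quantities that vanish with $\epsilon$. In every block of $n$ slots, $T$ follows a fixed $\epsilon''$-typical sequence $t^n$.

Split each message into generations $w_v(g)$, $1\le g\le J$, of $nR_v$ bits each. For all other $g$, set $w_v(g)=1$. Put $\beta=\beta_s$. Append to $w_s(g)$ an index $c(g)$ with $2^{n(\beta+\delta)}$ values, which is omitted if $\beta=0$. The *packet* $\mathbf w_v(g)$ is $(w_0(g),\dots,w_v(g))$.

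For each generation and each layer $(j,v)$, draw one codeword for every value of $\mathbf w_j(g)$. All codewords are independent and follow $\prod_{i=1}^n P(z_{j,v}|t_i)$.

*Encoding.* Let $d_v=v$ for $v<s$, let $d_s=s+1$, and let $d_r=s+2$. In block $b$, for $0\le b\le J+m$, layer $(j,v)$ uses the codeword of $\mathbf w_j(b-d_v)$. Each node computes $X_v$ from $K_v$ slot by slot. Node $v+1$ decodes $\mathbf w_v(g)$ at the end of block $g+d_v$. Since $d_v$ is strictly increasing, each node knows the codewords it needs.

The $Z_{s,r}$-codeword of generation $g$ is used in the same block as the $A$-codewords of generation $g+1$. Node $s$ takes $c(g)$ to be the smallest index that makes these codewords jointly $\epsilon'$-typical with $t^n$. If there is none, it takes $c(g)=1$.

The $A$-codewords do not depend on any index $c$. Node $s$ knows those of generation $g+1$ by the end of block $g+s$, which is before $c(g)$ is first used. Packets with $g<0$ or $g>J$ are determined by the codebooks and are known to all nodes.

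*Decoding.* For $0\le g\le J$, node $v+1$ looks for a unique packet whose codewords in layers $(0,v),\dots,(v,v)$ are $\epsilon$-typical with $K_{v+1}$ and $Y_{v+1}$ in block $g+d_v$.

The sink applies a second test as well. The candidate's $A$-codewords of generation $g$ must be $\epsilon$-typical with $t^n$ and the $Z_{s,r}$-codeword of the already decoded packet $g-1$.

*Error analysis.* Up to the first error, the system agrees with one in which all nodes use the true packets. We analyze the latter system.

By the covering lemma, each search for $c(g)$ succeeds with probability tending to one. The codebooks of the layers other than $A$ and $Z_{s,r}$ are independent of these searches. By conditional typicality, all true codewords of a block are then jointly typical with probability tending to one. So the true packets pass every test.

Now condition on the messages, the selected indices and the true codewords, and assume that all searches succeed. The unused codewords keep their independent original laws, except for the $Z_{s,r}$-codewords rejected in a search. If $\beta>0$, a fresh codeword passes the search test with probability at most $2^{-n(\beta-\delta)}\le1/2$ for small $\epsilon$ and large $n$. Hence the conditional law of a rejected codeword is at most twice its original law. Each candidate involves at most one such codeword, so this costs at most a factor of $2$.

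Consider the candidates for $\mathbf w_v(g)$ that first differ from the true packet in entry $i$. Their number is at most

$$2^{\,n\left(L_v-L_{i-1}+\beta\mathbf 1\{i\le s\le v\}+\delta\right)}.$$

Their codewords in layers $(j,w)$ with $j\ge i$ are unused. By the joint typicality lemma, such a candidate passes the first test with probability at most $2\cdot2^{-n(E-\delta)}$, where

$$\begin{aligned}
E&=I(Z_{i,v},\dots,Z_{v,v};\,Y_{v+1},K_{v+1},Z_{<i,v}\mid T)\\
&=H(Y_{v+1}|K_{v+1},Z_{<i,v})+(\beta-\beta_i)\mathbf 1\{v=s\}.
\end{aligned}$$

The second line uses the factorization of the layers and the fact that $Y_{v+1}$ is a function of $K_{v+1}$ and $Z_{0,v},\dots,Z_{v,v}$.

For $v=r$ and $i\le s$, the second test involves different unused codewords. It adds

$$I(Z_{i,s},\dots,Z_{s-1,s};\,Z_{s,r}\mid T,Z_{<i,s})=\beta-\beta_i$$

to the exponent. Thus, whenever the number of candidates contains the term $\beta$, the exponent contains $\beta-\beta_i$. By the strict form of (8), the union bound tends to zero for small $\epsilon$.

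For fixed $J$ there are finitely many decoding steps, so some choice of codebooks has vanishing error probability. The rates are $\mathbf R\,J/(J+m+1)$. Letting $J\to\infty$ proves the lemma. ∎
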